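\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\TB}{\mathbb{T}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\Mean}{Mean}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
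\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On triangular extensions of $m$-isometries, and a model for $m$-isometric semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every isometry extends to a unitary operator, and Agler and Stankus showed that every $2$-isometry extends to a triangular $2\times 2$ matrix with isometric diagonal. For $m\ge 3$, results of this kind have required additional positivity hypotheses. We prove two theorems that hold for all $m$, with no such hypotheses. First, every $m$-isometry extends to an upper triangular $m\times m$ operator matrix with unitary diagonal. Second, a $C_0$-semigroup is $m$-isometric if and only if its generator can be realized as $\frac{\mathrm d}{\mathrm ds}+iS-\frac{iG}{\sqrt s}$ on a space of vector-valued polynomials in $\sqrt s$ of degree less than $m$, normed by evaluation at $0$. Here $S$ and $G$ are self-adjoint, and $G$ is bounded. The proofs rest on a nonlinear flow of Fej\'er--Riesz factorizations on a half-line. The same method extends every $m$-concave operator to a triangular $m\times m$ matrix with coisometric diagonal.
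\end{abstract}

\section{Introduction}

In what follows, $\HC$, $\EC$, and $\KC$ are complex Hilbert spaces, and $m$ is a positive integer. We write $\LC(\HC,\KC)$ for the bounded operators from $\HC$ to $\KC$, and $\LC(\HC)=\LC(\HC,\HC)$. An operator $\tilde T\in\LC(\KC)$ \textit{extends} $T\in\LC(\HC)$ if there is an isometry $V:\HC\to\KC$ with $VT=\tilde TV$. Extensions of semigroups are defined in the same way.

For $T\in\LC(\HC)$, let
\[
\beta_m(T)=\sum_{k=0}^m(-1)^{m-k}\binom{m}{k}T^{*k}T^k .
\]
One calls $T$ an \textit{$m$-isometry} if $\beta_m(T)=0$, and \textit{$m$-concave} if $\beta_m(T)\le 0$. A $C_0$-semigroup is \textit{$m$-isometric} if all its members are $m$-isometries. The theory goes back to Agler \cite{Agler1990}, and to Agler and Stankus \cite{AS}. For semigroups, see \cite{BBZ,GP,RydheSemigroups}.

The cases $m=1$ and $m=2$ are understood through extension theorems and models. An isometry extends to a unitary operator, and an isometric semigroup to a unitary group \cite[Chapter~I]{SzNF}. By \cite[Part~II]{AS}, a $2$-isometry extends to a Brownian unitary, which is a particular upper triangular $2\times2$ matrix with isometries on the diagonal. Analytic $2$-isometries are shifts on Dirichlet type spaces \cite{Olofsson,Richter}, and Rydhe \cite{RydheSemigroups} derived from this a functional model for $2$-isometric semigroups.

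For $m\ge 3$, the corresponding results concern special classes. Building on work of Helton \cite{Helton} and Agler \cite{AglerThesis}, McCullough and Russo \cite{MR} characterized the $3$-isometries that extend to a unitary operator plus a commuting operator of square zero. Their condition is a strengthened form of positivity of the polynomial $n\mapsto T^{*n}T^n$ on the whole real line. Brownian extensions of higher order have been constructed for certain norm-expanding $m$-isometries \cite{CS,SuciuBrownian}, and Dirichlet type models exist under further operator inequalities \cite{GGR}. General cyclic $m$-isometries are described by tuples of distributions \cite{AS,RydheCyclic}, but it is not known in any useful sense which tuples occur. Our first main result needs no assumption beyond $\beta_m(T)=0$:

\begin{thm}\label{thm:MainExtension}
Every $m$-isometry $T\in\LC(\HC)$ extends to a bounded operator
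\[
\tilde T=
\begin{pmatrix}
U_0 & * & \cdots & *\\
0 & U_1 & \ddots & \vdots\\
\vdots & \ddots & \ddots & *\\
0 & \cdots & 0 & U_{m-1}
\end{pmatrix}
\quad\text{on}\quad \KC_0\oplus\cdots\oplus\KC_{m-1},
\]
where $U_0,\ldots,U_{m-1}$ are unitary. The embedding $x\mapsto(x_0,\ldots,x_{m-1})$ can be chosen so that
\begin{equation}\label{eq:Growth}
\max_{0\le k\le n}\|T^kx\|^2\asymp\sum_{j=0}^{m-1}n^j\|x_j\|^2,\quad x\in\HC,\ n\ge m,
\end{equation}
with constants independent of $x$ and $n$.
\end{thm}

In particular, every $m$-isometry is a part of a unitary operator plus a nilpotent one. The two summands cannot in general be made to commute (Example~\ref{ex:NoCommutation}). For $m=3$, three diagonal blocks may be needed (Example~\ref{ex:ThreeBlocks}), although the growth of the powers would allow two.

For semigroups we obtain an explicit model, which characterizes the class. Let $\QC_m(\EC)$ be the space of Laurent polynomials $f(u)=\sum_{|j|<m}f_ju^j$ with coefficients in $\EC$, and let $\PC_m(\EC)$ be the subspace of polynomials. Both carry the norm $(\sum\|f_j\|^2)^{1/2}$. We set $f_j=0$ for $|j|\ge m$, and let operators on $\EC$ act on each coefficient. If $F$ maps $\HC$ into $\QC_m(\EC)$, then $F_jx=(Fx)_j$. For self-adjoint $G\in\LC(\EC)$, define $D_G$ on $\QC_m(\EC)$ by
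\begin{equation}\label{eq:DefD}
(D_Gf)_j=\frac{j+2}{2}f_{j+2}-iGf_{j+1},\quad |j|<m,
\end{equation}
and let $N_G$ be its compression to $\PC_m(\EC)$. These are truncations of the operator $\frac{1}{2u}\frac{\mathrm d}{\mathrm du}-\frac{iG}{u}$, and they are nilpotent. Finally, let
\[
[f,g]=\sum_{|j|<m}\ip{f_j}{g_{-j}},\quad f,g\in\QC_m(\EC).
\]

\begin{thm}\label{thm:MainModel}
For a $C_0$-semigroup $(T_t)_{t\ge0}$ on $\HC$, the following are equivalent:
\begin{enumerate}[(i)]
\item $(T_t)_{t\ge0}$ is $m$-isometric.
\item There are a Hilbert space $\EC$, self-adjoint operators $S$ and $G$ on $\EC$ with $G$ bounded, and $F\in\LC(\HC,\PC_m(\EC))$, such that $F_0$ is an isometry, $F_1=2iGF_0$, and
\[
FT_t=e^{t(iS+N_G)}F,\quad t\ge0.
\]
\item There are $\EC$, $S$, and $G$ as in $(ii)$, and $F\in\LC(\HC,\QC_m(\EC))$, such that $[Fx,Fx]=\|x\|^2$ for $x\in\HC$, and
\[
FT_t=e^{t(iS+D_G)}F,\quad t\ge0.
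\]
\end{enumerate}
\end{thm}

The condition $F_1=2iGF_0$ says that no truncation takes place on the range of $F$. In the variable $s=u^2$, statement $(ii)$ therefore identifies $\HC$ with a space of polynomials in $\sqrt s$, normed by $f\mapsto\|f(0)\|$, on which the generator acts as
\[
\frac{\mathrm d}{\mathrm ds}+iS-\frac{iG}{\sqrt s}.
\]
For $G=0$ this is a Jordan operator of the kind studied by Helton (Example~\ref{ex:Jordan}). Thus a single bounded operator $G$ accounts for all other $m$-isometric semigroups. In $(iii)$, the parameters $S$ and $G$ are subject to no relation: every pair yields a group which is $m$-isometric for $[\cdot,\cdot]$, and the $m$-isometric semigroups are exactly the restrictions of these groups to uniformly positive invariant subspaces.

\begin{cor}\label{cor:Group}
Every $m$-isometric semigroup extends to a $C_0$-group on a space $\KC_0\oplus\cdots\oplus\KC_{m-1}$ with generator $i\operatorname{diag}(S_0,\ldots,S_{m-1})+N$, where each $S_j$ is self-adjoint, and $N$ is bounded and strictly upper triangular.
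\end{cor}

The operator $\tilde T$ in Theorem~\ref{thm:MainExtension} is invertible. For even $m$, an invertible $m$-isometry is an $(m-1)$-isometry \cite[Part~I, Proposition~1.23]{AS}, so $\tilde T$ cannot in general be $m$-isometric. This obstruction disappears if we allow an indefinite inner product, as Ball and Helton did for $m$-symmetric operators \cite{BH}. By a \textit{Krein form} on $\KC$ we mean a form $\ip{\Lambda\,\cdot}{\cdot}$, where $\Lambda\in\LC(\KC)$ is self-adjoint and invertible.

\begin{thm}\label{thm:MainKrein}
An operator $T\in\LC(\HC)$ is an $m$-isometry if and only if there are a Hilbert space $\KC$ with a Krein form $[\cdot,\cdot]$, and operators $Z\in\LC(\KC)$ and $J\in\LC(\HC,\KC)$, such that:
\begin{enumerate}[(i)]
\item $Z$ is an upper triangular $(2m-1)\times(2m-1)$ matrix, whose diagonal entries are unitary for the Hilbert space inner product.
\item $\sum_{k=0}^m(-1)^{m-k}\binom mk[Z^kf,Z^kf]=0$ for $f\in\KC$.
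\item $JT=ZJ$, and $[Jx,Jx]=\|x\|^2$ for $x\in\HC$.
\end{enumerate}
\end{thm}

Our method also applies when the equation $\beta_m(T)=0$ is relaxed to an inequality:

\begin{thm}\label{thm:MainConcave}
Every $m$-concave operator extends to an upper triangular $m\times m$ operator matrix with coisometric diagonal entries.
\end{thm}

For $m=1$, this is the coisometric extension of a contraction. Triangular extensions of $2$-concave operators appear in work of Badea and Suciu \cite{BS}. For larger $m$, Bucha{\l}a \cite{Buchala} and Suciu \cite{SuciuLiftings} have shown that $m$-concave operators lift to $m$-isometries; see also \cite{BMS}. Those results realize $T$ as a quotient of an $m$-isometry, and are trivial when $T$ is itself $m$-isometric.

We now describe the idea of the proofs. If $(T_t)_{t\ge0}$ is $m$-isometric, then $Q(s)=T_s^*T_s$ is a polynomial in $s$. As in \cite{MR}, we start from the operator Fej\'er--Riesz theorem. Since $Q$ is only known to be positive on $[0,\infty)$, this gives $Q(s)=F(\sqrt s)^*F(\sqrt s)$. The difficulty is to make $F$ compatible with the semigroup, because replacing $F$ by $FT_t$ translates $Q$, and thereby moves the branch point of the square root. We move the branch point back by means of a nonlinear differential equation, somewhat as the tip of a slit is moved in Loewner's equation. This equation acts on the coefficients of $F$ by triangular matrices, with bounds that are uniform in time. A stationary solution is then produced with an invariant mean, a device that goes back to Sz.-Nagy \cite{SzNagy}.

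Section~\ref{sec:Preliminaries} fixes notation and collects preliminaries. The flow is constructed in Section~\ref{sec:Flow}. We prove Theorem~\ref{thm:MainModel} and Corollary~\ref{cor:Group} in Section~\ref{sec:Semigroups}, and Theorems~\ref{thm:MainExtension} and~\ref{thm:MainKrein} in Section~\ref{sec:Operators}. Section~\ref{sec:Examples} contains examples, and two questions that we leave open. Theorem~\ref{thm:MainConcave} is proved in Section~\ref{sec:Concave}.

\section{Notation and preliminaries}\label{sec:Preliminaries}

Inner products are linear in the first argument, and a dot denotes differentiation with respect to time. Integrals of operator-valued functions are taken in the strong sense. For standard facts about semigroups we refer to \cite{EN}.

A block matrix is \textit{unipotent} if it equals $I$ plus a strictly upper triangular matrix. The coefficients of a Laurent polynomial are listed by increasing degree, so $D_G$ and $N_G$ are strictly upper triangular. If $S$ is self-adjoint on $\EC$, then $iS+D_G$ and $iS+N_G$ generate $C_0$-groups, being bounded perturbations of $iS$.

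\subsection{$m$-isometries, and their polynomials}

For $T\in\LC(\HC)$, set $\beta_0(T)=I$, and
\begin{equation}\label{eq:Newton}
P_T(s)=\sum_{j=0}^{m-1}\binom sj\beta_j(T),\quad s\in\RB.
\end{equation}
The identity $T^*\beta_j(T)T=\beta_j(T)+\beta_{j+1}(T)$ and Pascal's rule give
\begin{equation}\label{eq:NewtonShift}
P_T(s+1)=T^*P_T(s)T-\binom{s}{m-1}\beta_m(T).
\end{equation}
If $T$ is an $m$-isometry, it follows that $P_T(n)=T^{*n}T^n$ for $n\in\ZB_{\ge0}$. Such a $T$ is also bounded below, because the equation $\beta_m(T)=0$ exhibits a left inverse.

If $(T_t)_{t\ge0}$ is an $m$-isometric semigroup, then by \cite[Theorem~3.3]{RydheSemigroups} there is a polynomial $Q$ of degree less than $m$, with coefficients in $\LC(\HC)$, such that $Q(t)=T_t^*T_t$ for $t\ge0$. The identity
\begin{equation}\label{eq:Covariance}
T_t^*Q(s)T_t=Q(s+t),\quad t\ge0,
\end{equation}
holds for $s\ge0$, and hence for all real $s$. Conversely, if $t\mapsto\|T_tx\|^2$ is a polynomial of degree less than $m$ for each $x$, then each $T_t$ is an $m$-isometry.

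\subsection{Laurent polynomials}

To $f\in\QC_m(\EC)$ we associate the real polynomial
\[
q_f(s)=\sum_{k=0}^{m-1}s^k\sum_{j+l=2k}\ip{f_j}{f_l}.
\]
Note that $q_f(0)=[f,f]$. The operator $D_G$ is designed to translate $q_f$:

\begin{lem}\label{lemma:Transport}
Let $S$ be self-adjoint on $\EC$, and let $G_t\in\LC(\EC)$ be self-adjoint for $0\le t\le b$. Suppose that $t\mapsto f^t\in\QC_m(\EC)$ is differentiable on $[0,b]$, has coefficients in the domain of $S$, and satisfies $\dot f^t=\pm(iS+D_{G_t})f^t$. Then
\[
q_{f^t}(s)=q_{f^0}(s\pm t),\quad 0\le t\le b.
\]
\end{lem}
\begin{proof}
It suffices to treat the upper sign. We suppress $t$, and let $a_k$ be the coefficient of $s^k$ in $q_f$, with $a_m=0$. Then $\dot a_k=2\Re\sum_{j+l=2k}\langle\dot f_j,f_l\rangle$. Insert \eqref{eq:DefD}, and shift the index $j$. Since $k\ge0$, no terms are lost in the truncation, and we obtain
\begin{align*}
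\dot a_k={}&2\Re\Big(i\sum_{j+l=2k}\ip{Sf_j}{f_l}-i\sum_{j+l=2k+1}\ip{Gf_j}{f_l}\Big)\\
&+\sum_{j+l=2k+2}j\Re\ip{f_j}{f_l}.
\end{align*}
The first two sums are real, by the symmetry between $j$ and $l$. By the same symmetry, the factor $j$ in the third sum may be replaced by $(j+l)/2=k+1$. Hence $\dot a_k=(k+1)a_{k+1}$, that is, $\partial_tq_{f^t}=\partial_sq_{f^t}$.
\end{proof}

Let $f\in\PC_m(\EC)$. By \eqref{eq:DefD}, the only coefficient of $D_Gf$ of negative index that can be non-zero is $\frac12f_1-iGf_0$. Therefore,
\begin{equation}\label{eq:NoTruncation}
f\in\PC_m(\EC),\ f_1=2iGf_0\quad\Longrightarrow\quad D_Gf=N_Gf.
\end{equation}
By Lagrange interpolation, there is a constant $c_m$, depending only on $m$, such that
\begin{equation}\label{eq:NormEquivalence}
c_m^{-1}\|f\|\le\max_{0\le u\le1}\|f(u)\|\le c_m\|f\|,\quad f\in\PC_m(\EC).
\end{equation}

\subsection{Factorizations}

Suppose that $\EC=\EC_0\oplus\EC_1$. Let $\PC_m^\circ(\EC)$ be the space of those $f\in\PC_m(\EC)$ whose even coefficients lie in $\EC_0$, and whose odd coefficients lie in $\EC_1$. For such $f$,
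\begin{equation}\label{eq:Graded}
\|f(u)\|^2=q_f(u^2),\quad u\in\RB.
\end{equation}
If $G$ maps each of $\EC_0$ and $\EC_1$ into the other, then $\PC_m^\circ(\EC)$ is invariant under $N_G$.

Let $P$ be an $\LC(\HC)$-valued polynomial of degree less than $m$. A \textit{factorization} of $P$ is an operator $F\in\LC(\HC,\PC_m^\circ(\EC))$ such that
\[
q_{Fx}(s)=\ip{P(s)x}{x},\quad x\in\HC,\ s\in\RB.
\]
By \eqref{eq:NormEquivalence} and \eqref{eq:Graded}, every factorization satisfies
\begin{equation}\label{eq:APriori}
F_0^*F_0=P(0),\qquad \|F\|\le c_m\max_{0\le s\le1}\|P(s)\|^{1/2}.
\end{equation}

We use the operator Fej\'er--Riesz theorem in the following form \cite[Chapter~6]{RR}: if an $\LC(\HC)$-valued polynomial of degree at most $2n$ is positive semidefinite on $\RB$, then it equals $H(u)^*H(u)$ on $\RB$, for some $\LC(\HC)$-valued polynomial $H$ of degree at most $n$. (For non-separable $\HC$, split the space into separable subspaces that reduce the coefficients.)

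\begin{lem}\label{lemma:FejerRiesz}
If $P(s)\ge0$ for $s\ge0$, then $P$ has a factorization with $\EC_0=\EC_1=\HC$.
\end{lem}
\begin{proof}
Write $P(u^2)=H(u)^*H(u)$, where $\deg H<m$, and let
\[
(Fx)(u)=\tfrac12\big(H(u)+H(-u)\big)x\oplus\tfrac12\big(H(u)-H(-u)\big)x.
\]
By the parallelogram law, $\|(Fx)(u)\|^2=\ip{P(u^2)x}{x}$.
\end{proof}

\section{A flow of factorizations}\label{sec:Flow}

Let $(G_t)$ be a strongly continuous family of bounded self-adjoint operators on $\EC$. Its \textit{propagator} is the family $(Y_t)$ on $\QC_m(\EC)$ determined by
\[
\dot Y_t=-D_{G_t}Y_t,\quad Y_0=I.
\]
The Picard series for $Y_t$ terminates. Hence $Y_t$ is unipotent, and $\|Y_t^{\pm1}\|$ is bounded in terms of $m$, $t$, and $\sup_{r\le t}\|G_r\|$. By Lemma~\ref{lemma:Transport},
\begin{equation}\label{eq:PropagatorShift}
q_{Y_tf}(s)=q_f(s-t),\quad f\in\QC_m(\EC).
\end{equation}
In general, $Y_t$ creates negative powers of $u$. The next result shows that $G_t$ can be chosen so that this does not happen to a given factorization.

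\begin{prop}\label{prop:Flow}
Let $(R_t)_{t\ge0}$ be a $C_0$-semigroup on $\HC$, let $F$ be a factorization of $P$, and let $\IC$ be either $[0,1]$ or $[0,\infty)$. Set $P_t(s)=R_t^*P(s-t)R_t$, and suppose that there are $\delta,M>0$ such that
\[
P_t(0)\ge\delta^2I,\qquad \|P_t(s)\|\le M^2,\qquad t\in\IC,\ 0\le s\le1.
\]
Then there is a strongly continuous family $(G_t)_{t\in\IC}$ of self-adjoint operators on $\EC$, with $\|G_t\|\le c_mM/\delta$, whose propagator has the following property: for each $t\in\IC$, the operator $\Phi^t=Y_tFR_t$ is a factorization of $P_t$, and
\[
\Phi_1^t=2iG_t\Phi_0^t.
\]
\end{prop}
\begin{proof}
Step 1, (the choice of $G$)\,: Suppose that $\Phi\in\LC(\HC,\PC_m^\circ(\EC))$, and that $\Phi_0$ is bounded below. Let $L=(\Phi_0^*\Phi_0)^{-1}\Phi_0^*$, and define
\[
\Gamma(\Phi)=\frac1{2i}\left(\Phi_1L-L^*\Phi_1^*\right).
\]
This operator is self-adjoint, and maps each of $\EC_0$ and $\EC_1$ into the other. Since $L\Phi_0=I$ and $\Phi_1^*\Phi_0=0$, we have
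\begin{equation}\label{eq:Feedback}
\Phi_1=2i\Gamma(\Phi)\Phi_0,\qquad \|\Gamma(\Phi)\|\le\|\Phi\|\,\|L\|.
\end{equation}
If $\|\Phi_0x\|\ge\eta\|x\|$ for all $x$, then $\|L\|\le1/\eta$. For fixed $\eta>0$, the map $\Gamma$ is Lipschitz in the operator norm on bounded sets of such $\Phi$.

Step 2, (a local solution)\,: We have $\delta^2\|x\|^2\le\|P(-t)\|\,\|R_tx\|^2$ for $0\le t\le1$. Hence there is $\kappa>0$ with
\[
\kappa\|x\|\le\|R_tx\|\le\kappa^{-1}\|x\|,\quad 0\le t\le1.
\]
By \eqref{eq:APriori}, $\|F\|\le c_mM$ and $\|F_0x\|\ge\delta\|x\|$. Consider the ball of operators $X$ on $\PC_m^\circ(\EC)$ with $\|X-I\|\le\delta\kappa^2/(2c_mM)$. For such $X$, and $0\le t\le1$,
\[
\|(XFR_t)_0x\|\ge\tfrac12\delta\kappa\|x\|.
\]
On this ball, the map $X\mapsto N_{\Gamma(XFR_t)}X$ is therefore bounded and Lipschitz, uniformly in $t$. If $t\mapsto X_t$ is a norm continuous path in the ball, then $t\mapsto\Gamma(X_tFR_t)$ is strongly continuous, because both $R_t$ and $R_t^*$ are. By the contraction principle, the equation
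\[
X_t=I-\int_0^tN_{\Gamma(X_rFR_r)}X_r\diff r
\]
has a norm continuous solution on an interval $[0,h]$, where $h\in(0,1]$ depends only on $m$, $\delta$, $M$, and $\kappa$. Set $\Phi^t=X_tFR_t$, and $G_t=\Gamma(\Phi^t)$. Then $\Phi_1^t=2iG_t\Phi_0^t$, by \eqref{eq:Feedback}.

Step 3, (invariance)\,: Fix $t\in[0,h]$ and $x\in\HC$. For $0\le r\le t$, let
\[
f^r=X_rFR_tx=\Phi^rR_{t-r}x.
\]
The first expression shows that $\dot f^r=-N_{G_r}f^r$. The second shows that $f_1^r=2iG_rf_0^r$. By \eqref{eq:NoTruncation}, $\dot f^r=-D_{G_r}f^r$, and so $f^r=Y_rFR_tx$. Taking $r=t$, we find that $\Phi^t=Y_tFR_t$. By \eqref{eq:PropagatorShift},
\[
q_{\Phi^tx}(s)=q_{FR_tx}(s-t)=\ip{P_t(s)x}{x}.
\]
Thus $\Phi^t$ is a factorization of $P_t$. Now \eqref{eq:APriori} gives $\|\Phi^t\|\le c_mM$ and $\|\Phi_0^tx\|\ge\delta\|x\|$. By \eqref{eq:Feedback}, $\|G_t\|\le c_mM/\delta$.

Step 4, (continuation)\,: The pair $(P_h,\Phi^h)$ obeys the same bounds as $(P,F)$, and $(P_h)_t=P_{h+t}$. We may therefore repeat Steps~2 and~3, with the same step length $h$, until $\IC$ is covered. The pieces fit together because propagators compose, and because $G_t=\Gamma(\Phi^t)$ on each piece.
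\end{proof}

\section{$m$-isometric semigroups}\label{sec:Semigroups}

In this section, $A$ denotes the generator of $(T_t)_{t\ge0}$, and $D(A)$ its domain. We use the standard fact that a bounded operator intertwines two $C_0$-semigroups if and only if it intertwines their generators.

\subsection{Proof of Theorem~\ref{thm:MainModel}}

\begin{proof}[$(ii)\Rightarrow(iii)\,$\textnormal{:}]
For $x\in D(A)$, \eqref{eq:NoTruncation} gives $FAx=(iS+N_G)Fx=(iS+D_G)Fx$. Since $Fx$ is a polynomial, $[Fx,Fx]=\|F_0x\|^2=\|x\|^2$.
\end{proof}

\begin{proof}[$(iii)\Rightarrow(i)\,$\textnormal{:}]
For $x\in D(A)$, apply Lemma~\ref{lemma:Transport} to $f^t=FT_tx$. This yields
\[
\|T_tx\|^2=[f^t,f^t]=q_{f^t}(0)=q_{Fx}(t).
\]
By continuity, $\|T_tx\|^2=q_{Fx}(t)$ for all $x\in\HC$, and $\deg q_{Fx}<m$.
\end{proof}

\begin{proof}[$(i)\Rightarrow(ii)\,$\textnormal{:}]
Let $Q$ be the polynomial with $Q(t)=T_t^*T_t$ for $t\ge0$. It has a factorization, by Lemma~\ref{lemma:FejerRiesz}. We apply Proposition~\ref{prop:Flow} with $P=Q$, $R_t=T_t$, and $\IC=[0,\infty)$. By \eqref{eq:Covariance}, $P_t=Q$ for every $t$, so the hypothesis holds with $\delta=1$. We obtain uniformly bounded families $(G_t)_{t\ge0}$ and $(\Phi^t)_{t\ge0}$ such that $\Phi_0^t$ is an isometry, and $\Phi_1^t=2iG_t\Phi_0^t$. For $x\in D(A)$, the product rule and \eqref{eq:NoTruncation} show that
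\begin{equation}\label{eq:PhiODE}
\frac{\mathrm d}{\mathrm dt}\Phi^tx=\Phi^tAx-N_{G_t}\Phi^tx.
\end{equation}
In particular, $t\mapsto\Phi^tx$ is Lipschitz for $x\in D(A)$. By density, it is bounded and uniformly continuous for every $x\in\HC$.

Fix a free ultrafilter $\omega$ on the positive integers. For bounded continuous $\phi:[0,\infty)\to\CB$, let
\[
\Mean(\phi)=\lim_{n\to\omega}\frac1n\int_0^n\phi(t)\diff t.
\]
This functional is positive and translation invariant, and it vanishes on the derivative of a bounded function. Equip the bounded uniformly continuous functions from $[0,\infty)$ to $\EC$ with the semi-inner product $\Mean\ip{g(t)}{h(t)}$. Factoring out the null vectors and completing, we obtain a Hilbert space $\tilde\EC$.

The left translations induce a semigroup of isometries on $\tilde\EC$. It is strongly continuous, by uniform continuity. Its members are onto, since every function in our class is a left translate of another one. By Stone's theorem, it has the form $(e^{itS})_{t\ge 0}$ with $S$ self-adjoint. Let $\DC\subseteq\tilde\EC$ consist of the classes of those differentiable $h$ for which both $h$ and $\dot h$ are bounded and uniformly continuous. Then $iSh=\dot h$ on $\DC$. Since $\DC$ is dense and translation invariant, it is a core for $S$ \cite[Proposition~II.1.7]{EN}.

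By the Cauchy--Schwarz inequality, the formula
\[
\langle Gg,h\rangle_{\tilde\EC}=\Mean\ip{G_tg(t)}{h(t)}
\]
defines a bounded self-adjoint operator $G$ on $\tilde\EC$. Define $F\in\LC(\HC,\PC_m(\tilde\EC))$ by letting $F_jx$ be the class of $t\mapsto\Phi_j^tx$. Then $F_0$ is an isometry, and $F_1=2iGF_0$.

Let $x\in D(A)$, and $h\in\DC$. The derivative of $t\mapsto\langle\Phi_j^tx,h(t)\rangle$ has mean zero. By \eqref{eq:PhiODE}, this says that
\[
\langle F_jx,iSh\rangle_{\tilde\EC}=-\big\langle(FAx-N_GFx)_j,h\big\rangle_{\tilde\EC}.
\]
Since $\DC$ is a core and $S$ is self-adjoint, $F_jx$ lies in the domain of $S$, and $iSF_jx=(FAx-N_GFx)_j$. Hence $FAx=(iS+N_G)Fx$, and $(ii)$ holds with the coefficient space $\tilde\EC$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:Group}}

For $m=1$ we have $N_G=0$, so the corollary is statement $(ii)$ of Theorem~\ref{thm:MainModel}. For $m\ge2$, the map $F$ in that statement is bounded below, but need not be isometric. We correct this by changing its first coordinate.

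Write $\PC_m(\EC)=\EC\oplus\EC^{m-1}$, and correspondingly
\[
F=\begin{pmatrix}F_0\\ \pi\end{pmatrix},\qquad N_G=\begin{pmatrix}0&E\\0&N'\end{pmatrix}.
\]
Choose $\varepsilon>0$ with $\varepsilon\|\pi\|<1$, and let $B=(I-\varepsilon^2\pi^*\pi)^{1/2}$. For $x\in D(A)$, we have $F_0Ax=iSF_0x+E\pi x$ and $\pi Ax=(iS+N')\pi x$. Therefore,
\[
\Re\ip{B^2Ax}{x}=\Re\ip{X\pi x}{x},\quad\text{where } X=F_0^*E-\varepsilon^2\pi^*N'.
\]
The operator $A_0=B(A-B^{-2}X\pi)B^{-1}$ generates a $C_0$-semigroup, and the last identity says that $\Re\ip{A_0y}{y}=0$ on its domain. This semigroup is thus isometric, and extends to a unitary group $(e^{itS_0})$ on some $\KC_0\supseteq\HC$. Since $BA=A_0B+B^{-1}X\pi$ on $D(A)$, the isometry $x\mapsto(Bx,\varepsilon\pi x)$ intertwines $A$ with
\[
\begin{pmatrix}iS_0&\varepsilon^{-1}B^{-1}X\\0&iS+N'\end{pmatrix}.
\]
This operator has the required form. \qed

\section{$m$-isometries}\label{sec:Operators}

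For a single $m$-isometry, the polynomial $P_T$ is positive at the non-negative integers, but possibly not between them. We remedy this by averaging. For a positive integer $\ell$, and a scalar or operator polynomial $p$, write
\[
\bar p(s)=\sum_{k=0}^{\ell-1}p(s+k).
\]
On polynomials of degree less than $m$, the map $p\mapsto\bar p$ is a polynomial in $\frac{\mathrm d}{\mathrm ds}$ with constant term $\ell$. It is therefore invertible, and its inverse is also a polynomial in $\frac{\mathrm d}{\mathrm ds}$.

\begin{lem}\label{lemma:Averaging}
There is an $\ell$, depending only on $m$, with the following property. If $p$ is a real polynomial of degree less than $m$, and $p(n)\ge0$ for all $n\in\ZB_{\ge0}$, then
\[
\bar p(s)\ge\tfrac12p(n),\quad n\le s\le n+1,\ n\in\ZB_{\ge0}.
\]
\end{lem}
\begin{proof}
By translation, we may take $n=0$. Let $v=\int_0^\ell|p'|$. Then $|\bar p(s)-\bar p(0)|\le v$ for $0\le s\le1$, and $\int_0^\ell|p|\le\bar p(0)+v$. By scaling and finite dimensionality, $v\le C\ell^{-1}\int_0^\ell|p|$, where $C$ depends only on $m$. If $\ell\ge3C$, it follows that $v\le\frac12\bar p(0)$. Hence $\bar p(s)\ge\frac12\bar p(0)\ge\frac12p(0)$.
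\end{proof}

We fix such an $\ell$ from now on. The next result is the discrete counterpart of Theorem~\ref{thm:MainModel}.

\begin{prop}\label{prop:Discrete}
Let $T\in\LC(\HC)$ be an $m$-isometry. There are a Hilbert space $\tilde\EC$, an upper triangular operator $Z$ on $\QC_m(\tilde\EC)$ with unitary diagonal entries, and $J\in\LC(\HC,\PC_m(\tilde\EC))$, such that
\begin{equation}\label{eq:Intertwine}
JT=ZJ,\qquad q_{Jx}(s)=\ip{\bar P_T(s)x}{x},\quad x\in\HC,
\end{equation}
and
\begin{equation}\label{eq:ZShift}
q_{Zf}(s)=q_f(s+1),\quad f\in\QC_m(\tilde\EC).
\end{equation}
Moreover, $\|(Jx)(u)\|^2=q_{Jx}(u^2)$ for real $u$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:Averaging}, $\bar P_T(s)\ge0$ for $s\ge0$, and $\bar P_T(s)\ge\frac12I$ for $0\le s\le1$. By \eqref{eq:NewtonShift}, $T^*\bar P_T(s)T=\bar P_T(s+1)$.

Let $\Phi^{(0)}$ be a factorization of $\bar P_T$. Suppose that a factorization $\Phi^{(n)}$ of $\bar P_T$ has been chosen. Then $\Phi^{(n)}T$ is a factorization of $\bar P_T(\cdot+1)$. Apply Proposition~\ref{prop:Flow} to it, with $R_t=I$ and $\IC=[0,1]$. Here $P_t(s)=\bar P_T(s+1-t)$, so the hypothesis holds with constants that do not depend on $n$. If $Y^{(n)}$ denotes the propagator at time $1$, then
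\begin{equation}\label{eq:Recursion}
\Phi^{(n+1)}:=Y^{(n)}\Phi^{(n)}T
\end{equation}
is again a factorization of $\bar P_T$. The operators $\Phi^{(n)}$, $Y^{(n)}$, and $(Y^{(n)})^{-1}$ are bounded uniformly in $n$.

Let $\LIM$ be a Banach limit. Let $\tilde\EC$ be the Hilbert space obtained from the bounded sequences in $\EC$, with the semi-inner product $\LIM\ip{g^{(n)}}{h^{(n)}}$. The left shift induces a unitary operator $U$ on $\tilde\EC$. Every bounded sequence of operators on $\EC$ induces a bounded operator on $\tilde\EC$. Applying this to each matrix entry, the sequence $((Y^{(n)})^{-1})_n$ induces a unipotent operator $Z_1$ on $\QC_m(\tilde\EC)$.

Set $Z=Z_1U$, and let $Jx$ be the class of $(\Phi^{(n)}x)_n$. Then $JT=ZJ$, by \eqref{eq:Recursion}. The remaining identities follow by applying $\LIM$ to the corresponding identities for $\Phi^{(n)}$ and $Y^{(n)}$; see \eqref{eq:Graded} and \eqref{eq:PropagatorShift}.
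\end{proof}

\subsection{Proof of Theorem~\ref{thm:MainKrein}}

Conditions $(ii)$ and $(iii)$ imply that $\ip{\beta_m(T)x}{x}=0$ for all $x$. Conversely, let $T$ be an $m$-isometry, and take $Z$ and $J$ from Proposition~\ref{prop:Discrete}. Let $\lambda$ be the linear functional on real polynomials of degree less than $m$ defined by $\lambda(\bar p)=p(0)$. On $\KC=\QC_m(\tilde\EC)$, consider the Hermitian form determined by $[f,f]_\lambda=\lambda(q_f)$.

The matrix of this form has real scalar entries, indexed by $|j|,|l|<m$. They vanish for $j+l<0$, and equal $\lambda(1)=1/\ell$ for $j+l=0$. The matrix is thus invertible, and $[\cdot,\cdot]_\lambda$ is a Krein form. By \eqref{eq:ZShift}, $[Z^nf,Z^nf]_\lambda=\lambda(q_f(\cdot+n))$ is a polynomial in $n$ of degree less than $m$, which gives $(ii)$. By \eqref{eq:Intertwine}, $[Jx,Jx]_\lambda=\ip{P_T(0)x}{x}=\|x\|^2$. \qed

\subsection{Proof of Theorem~\ref{thm:MainExtension}}\label{subsec:ProofOfExtension}

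Proposition~\ref{prop:Discrete} already gives the extension up to similarity. To obtain an isometric embedding we need one more lemma, whose proof is an instance of Moser's deformation argument \cite{Moser}. For $\pi\in\LC(\HC,\KC)$, define the real vector space
\[
\SC(\pi)=\{X\pi+\pi^*X^*;\ X\in\LC(\KC,\HC)\}.
\]

\begin{lem}\label{lemma:Moser}
Let $B,\Omega\in\LC(\HC)$ be positive and invertible, with $\Omega-B^2\in\SC(\pi)$. Then there is $E\in\LC(\KC,\HC)$ such that $B+E\pi$ is invertible, and
\[
(B+E\pi)^*(B+E\pi)=\Omega.
\]
\end{lem}
\begin{proof}
Write $\Omega-B^2=X\pi+\pi^*X^*$. The operators $\Omega_t=(1-t)B^2+t\Omega$ are invertible for $0\le t\le1$. Let $K_t=\Omega_t^{-1}X\pi$, and solve the linear equation $\dot M_t=M_tK_t$, $M_0=B$. Each $M_t$ is invertible. Both $M_t^*M_t$ and $\Omega_t$ solve
\[
\dot\Xi_t=\Xi_tK_t+K_t^*\Xi_t,\quad \Xi_0=B^2,
\]
so $M_1^*M_1=\Omega$. Finally, $M_1=B+E\pi$, where $E=\int_0^1M_t\Omega_t^{-1}X\diff t$.
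\end{proof}

For $m=1$ the theorem is classical, so let $m\ge2$. Take $J$ and $Z$ from Proposition~\ref{prop:Discrete}, and let
\[
\pi=(J_1,\ldots,J_{m-1}):\HC\to\tilde\EC^{m-1}.
\]
Since $Z$ is upper triangular, $\pi T=Z'\pi$, where $Z'$ is the lower right $(m-1)\times(m-1)$ corner of $Z$. Choose $\varepsilon>0$ with $\varepsilon\|\pi\|<1$, and set $B=(I-\varepsilon^2\pi^*\pi)^{1/2}$. We claim that
\begin{equation}\label{eq:InS}
T^*B^2T-B^2\in\SC(\pi).
\end{equation}

By \eqref{eq:Intertwine}, the coefficient of $s^k$ in $\bar P_T$ is $\sum_{j+l=2k}J_l^*J_j$. If $k\ge1$, then each term has $j\ge1$ or $l\ge1$, and the coefficient belongs to $\SC(\pi)$. Since $P_T$ is a real linear combination of $\bar P_T$ and its derivatives, the non-constant coefficients of $P_T$ also belong to $\SC(\pi)$. Hence so does $\beta_1(T)=P_T(1)-P_T(0)$. Now \eqref{eq:InS} follows from
\[
T^*B^2T-B^2=\beta_1(T)-\varepsilon^2\pi^*(Z'^*Z'-I)\pi.
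\]

As $T$ is bounded below, Lemma~\ref{lemma:Moser} applies to $\Omega=T^*B^2T$. With $E$ as in the lemma, the operator $C=BT(B+E\pi)^{-1}$ is an isometry on $\HC$, and
\begin{equation}\label{eq:FirstRow}
BT=CB+CE\pi.
\end{equation}
Let $U_0$ be a unitary extension of $C$ to a space $\KC_0\supseteq\HC$. By \eqref{eq:FirstRow}, the isometry $x\mapsto(Bx,\varepsilon\pi x)$ intertwines $T$ with
\begin{equation}\label{eq:FinalMatrix}
\tilde T=\begin{pmatrix}U_0&\varepsilon^{-1}CE\\0&Z'\end{pmatrix},
\end{equation}
which has the required form.

It remains to verify \eqref{eq:Growth}. Let $p(s)=\ip{P_T(s)x}{x}$. We have $x_j=\varepsilon J_jx$ for $j\ge1$, and $\|x_0\|\asymp\|x\|\asymp\|J_0x\|$. Applying \eqref{eq:NormEquivalence} to the polynomial $u\mapsto(Jx)(\sqrt n\,u)$, we get
\[
\sum_{j=0}^{m-1}n^j\|x_j\|^2\asymp\max_{0\le s\le n}|\bar p(s)|\asymp\max_{0\le s\le n}|p(s)|.
\]
The second estimate holds because $\frac{\mathrm d}{\mathrm ds}$ is bounded, uniformly in $n\ge1$, on polynomials of degree less than $m$ with the supremum norm over $[0,n]$. For $n\ge m$, Lagrange interpolation at the integers $k\lfloor n/m\rfloor$, $0\le k<m$, shows that the last maximum is comparable to $\max_{0\le k\le n}p(k)$. Since $p(k)=\|T^kx\|^2$, we are done. \qed

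\section{Examples}\label{sec:Examples}

We first identify the simplest instances of the model.

\begin{ex}\label{ex:Jordan}
Suppose that $G=0$ in Theorem~\ref{thm:MainModel}$(ii)$. Then $F_1=0$. The relations $F_jA=iSF_j+\frac{j+2}2F_{j+2}$ on $D(A)$ show, one at a time, that all odd coefficients of $F$ vanish. Hence $\HC$ consists of polynomials in $s=u^2$, and the generator acts as $iS+\frac{\mathrm d}{\mathrm ds}$. This is a skew-adjoint operator plus a commuting nilpotent, as in \cite{Helton}. The polynomial $\|T_tx\|^2=\|\sum_kt^kF_{2k}x\|^2$ is then non-negative on all of $\RB$.
\end{ex}

\begin{ex}
The right shift semigroup on $\HC=L^2((0,\infty),(1+y)\diff y)$ is $2$-isometric. The polynomials $\|T_th\|^2$ with $h\ne0$ have degree exactly one, so $G$ cannot vanish. Let $\EC=L^2(\RB)\oplus L^2(\RB)$, extend $h\in\HC$ by zero, and set
\[
(Fh)(u)=\begin{pmatrix}\sqrt{1+|y|}\,h\\ uh\end{pmatrix},\qquad
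iS=-\frac{\mathrm d}{\mathrm dy},\qquad
G=\frac{1}{2\sqrt{1+|y|}}\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
Then $F_0$ is an isometry, and $F_1=2iGF_0$. Direct differentiation gives $F_0A=iSF_0-iGF_1$ and $F_1A=iSF_1$ on $D(A)$, as required in Theorem~\ref{thm:MainModel}.
\end{ex}

The next two examples limit the possible improvements of Theorem~\ref{thm:MainExtension}. In both, $\DC_1$ is the Dirichlet space of power series $g=\sum g_kz^k$ with $\|g\|^2=\sum(k+1)|g_k|^2<\infty$.

\begin{ex}\label{ex:NoCommutation}
Let $U$ be unitary, and let $N$ be a nilpotent operator that commutes with $U$. Then $\|(U+N)^nx\|^2=\|(I+U^*N)^nx\|^2$ is given by a single polynomial for all $n\in\ZB$, and this polynomial is non-negative on $\ZB$. Multiplication by $z$ on $\DC_1$ is a $2$-isometry with $\|z^n\|^2=n+1$. It therefore has no extension of the form $U+N$.
\end{ex}

\begin{ex}\label{ex:ThreeBlocks}
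On $\HC=\DC_1\oplus\CB$, let $T(g,c)=(zg+c,c)$. For $x=(g,c)$,
\[
\ip{\beta_1(T)x}{x}=|c|^2+\sum_k|g_k|^2,\qquad \ip{\beta_2(T)x}{x}=|c|^2,
\]
so $T$ is a $3$-isometry. Suppose that $T$ extends to an upper triangular $2\times2$ matrix with unitary diagonal entries $U_0$ and $U_1$. Writing the embedding as $x\mapsto(x_0,x_1)$, there is then a constant $C$ such that
\begin{equation}\label{eq:TwoBlocks}
\ip{\beta_1(T)x}{x}\le C\|x\|\,\|x_1\|,\quad x\in\HC.
\end{equation}
Let $e=(0,1)\in\HC$. For a polynomial $p$, we have $p(T)e=\big(\frac{p-p(1)}{z-1},p(1)\big)$. Consider $x=p_n(T)e$, where
\[
p_n(z)=\frac{z^n-1}{n}\sum_{k=0}^{n-1}z^k.
\]
Then $x=(g,0)$, with $g=\frac1n(\sum_{k=0}^{n-1}z^k)^2$. This polynomial has $2n-1$ coefficients, which lie in $[0,1]$ and have sum $n$. Hence $\|x\|^2\le2n^2$, and $\ip{\beta_1(T)x}{x}\ge n/2$. By \eqref{eq:TwoBlocks}, $\|x_1\|$ stays bounded away from zero as $n\to\infty$. But $x_1=p_n(U_1)e_1$, and $p_n\to0$ boundedly at every point of the unit circle $\TB$. By the spectral theorem, $x_1\to0$, which is a contradiction.
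\end{ex}

\begin{rem}
We leave two questions open. The first concerns the number of blocks. The powers of a triangular $r\times r$ matrix with unitary diagonal grow no faster than $n^{r-1}$. Hence an $m$-isometry with $\beta_{m-1}(T)\ne0$ needs $r\ge(m+1)/2$. Together with Example~\ref{ex:ThreeBlocks}, this shows that $r=m$ is optimal for $m\le3$. We do not know the optimal value for $m\ge4$.

The second question is whether, for $m\ge3$, every $m$-isometry has a triangular extension with isometric diagonal which is itself $m$-isometric in the Hilbert space sense. Theorem~\ref{thm:MainKrein} achieves this only for an indefinite form.
\end{rem}

\section{$m$-concave operators}\label{sec:Concave}

We now prove Theorem~\ref{thm:MainConcave}. For $m=1$, it states that a contraction has a coisometric extension \cite[Chapter~I]{SzNF}. Let $m\ge2$, and let $T$ be $m$-concave. We follow Section~\ref{sec:Operators}, adding one term to the recursion \eqref{eq:Recursion}.

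By \eqref{eq:NewtonShift} and induction, $P_T(n)\ge0$ for $n\in\ZB_{\ge0}$. Lemma~\ref{lemma:Averaging} again shows that $\bar P_T\ge0$ on $[0,\infty)$, and that $\bar P_T\ge\frac12I$ on $[0,1]$. Moreover,
\[
\bar P_T(s+1)=T^*\bar P_T(s)T+\Delta(s),\qquad
\Delta(s)=-\beta_m(T)\sum_{k=0}^{\ell-1}\binom{s+k}{m-1}.
\]
The same lemma, applied to $\binom s{m-1}$, shows that $\Delta\ge0$ on $[0,\infty)$.

Let $\EC_0=\EC_1$ be the orthogonal sum of countably many copies of $\HC$. By Lemma~\ref{lemma:FejerRiesz}, $\bar P_T$ and $\Delta$ have factorizations $\Phi^{(0)}$ and $\Psi$ with coefficients in $\EC=\EC_0\oplus\EC_1$. Choose isometries $V$ and $V'$ on $\EC$ that have orthogonal ranges, and leave $\EC_0$ and $\EC_1$ invariant. If $\Phi^{(n)}$ is a factorization of $\bar P_T$, then $V\Phi^{(n)}T+V'\Psi$ is a factorization of $\bar P_T(\cdot+1)$. As before, Proposition~\ref{prop:Flow} provides uniformly bounded unipotent operators $Y^{(n)}$ such that
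\[
\Phi^{(n+1)}:=Y^{(n)}\big(V\Phi^{(n)}T+V'\Psi\big)
\]
is a factorization of $\bar P_T$. Hence
\[
\Phi^{(n)}T=V^*(Y^{(n)})^{-1}\Phi^{(n+1)}.
\]
Define $\tilde\EC$, $U$, $Z_1$, and $J$ as in the proof of Proposition~\ref{prop:Discrete}, and let $\tilde V$ be the isometry that $V$ induces on $\tilde\EC$. Then \eqref{eq:Intertwine} holds with $Z=\tilde V^*Z_1U$. This operator is upper triangular, and its diagonal entries $\tilde V^*U$ are coisometries.

Define $\pi$, $Z'$, $\varepsilon$, and $B$ as in Subsection~\ref{subsec:ProofOfExtension}. The proof of \eqref{eq:InS} used only \eqref{eq:Intertwine} and the triangularity of $Z$. Hence $T^*B^2T=B^2+X\pi+\pi^*X^*$ for some bounded $X$. With $E=B^{-1}X$, this gives
\[
T^*B^2T\le(B+E\pi)^*(B+E\pi).
\]
There is therefore a contraction $C$ on $\HC$ such that $BT=C(B+E\pi)$, which is \eqref{eq:FirstRow}. Let $U_0$ be a coisometric extension of $C$. Then the operator \eqref{eq:FinalMatrix} extends $T$, and it is an upper triangular $m\times m$ matrix with coisometric diagonal. \qed

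\end{document}
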